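\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\widetilde\partial}

\begin{document}

\title[Equations of the moduli of pointed curves: a short proof]
{A short proof of the equations\\ of the moduli of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz Porras and Plaza Mart\'{\i}n characterized the
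$\tau$-functions of pointed curves with a formal parameter by a system
of linear, quadratic and cubic equations. We give a short proof of
their theorem. Every non-zero formal series determines two spaces of
Laurent series $B\subseteq A$, and the three families of equations say
that $1\in B$, $A\subseteq B$ and $A\cdot A\subseteq B$. In particular
the quadratic family, which is the KP hierarchy, follows from the other
two. The proof works over any commutative ring, so it also gives the
scheme structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\M^g_\infty$ be the moduli space of triples $(C,p,\phi)$
consisting of a complete integral curve of arithmetic genus $g$, a
smooth point and a formal parameter at that point. The Laurent
expansions of the functions on $C-p$ form a point $U$ of the infinite
Grassmannian of $V=k((z))$, and the coefficients of its $\tau$-function
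are homogeneous coordinates for $U$:
\[
\M^g_\infty\longrightarrow\Gr^{1-g}(V)\longrightarrow\PP^\infty .
\]
The main result of \cite{MP} (Corollary 6.8, Theorem 6.9 and Corollary
6.10) describes the image. Write $\Psi$ and $\Psi^*$ for the
Baker--Akhiezer function of a series $\tau$ and its adjoint, with
denominators cleared and normalized as in \eqref{eq:BA}. The equations
are
\begin{align}
\Res\,\Psi^*(z,\gamma)&=0,\label{eq:lin}\\
\Res\,\Psi(z,\gamma)\Psi^*(z,\gamma')&=0,\label{eq:quad}\\
\Res\,\Psi(z,\gamma)\Psi(z,\gamma')\Psi^*(z,\gamma'')&=0.\label{eq:cub}
\end{align}
In characteristic zero each is an explicit system of differential
equations, the second being the KP hierarchy. Our purpose is to prove
this theorem by a short and direct argument.

The proof in \cite{MP} has two stages. First, Sato's theorem
(\cite{SS,DJKM}) is quoted in order to pass from a solution of
\eqref{eq:quad} to a point $U$ of the Grassmannian. Then the
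Baker--Akhiezer functions are expanded in bases of $U$ and $U^\perp$,
by means of determinants of perfect complexes, a passage to the limit
in the Addition Formula, and the Grassmannian of the dual space. The
later papers \cite{Pl,MP2} build on the same method.

We start instead from an \emph{arbitrary} non-zero series $\tau$. Let
$A\subseteq V$ be the span of the coefficients of $\Psi$, and let
$B\subseteq V$ be the orthogonal of those of $\Psi^*$. By reading off
one coefficient in a partial fraction expansion, we show that
$B\subseteq A$ always holds. Equations \eqref{eq:lin} and
\eqref{eq:cub} say that $1\in B$ and $A\cdot A\subseteq B$, so they give
\[
A\subseteq A\cdot A\subseteq B\subseteq A .
\]
Thus $A=B$ is an algebra, and it is the affine ring of the required
curve. Sato's theorem, the Fock space and the dual Grassmannian are not
needed, and all determinants are finite. We quote only textbook facts
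on symmetric polynomials and on the cohomology of curves. The argument
also yields more than the original statement: \eqref{eq:quad} is
redundant, and \eqref{eq:lin} and \eqref{eq:cub} define $\M^g_\infty$ as
a subscheme of $\PP^\infty$ over any ring.

Several of the ingredients are known. The formula of Lemma
\ref{lem:det} appears in \cite[Lemma 4.2]{Kon} and
\cite[Lemma 4.6]{MP}; here it comes from a division with remainder.
Lemma \ref{lem:AB} is a form of the boson--fermion correspondence
\cite{DJKM} in finitely many variables (compare \cite{KhM,GS}). The
proof of Theorem \ref{thm:incl} adapts the classical reconstruction of
a subspace from its Pl\"ucker coordinates (\cite{KL}; see also
\cite{EM}). The construction of a curve from an algebra goes back to
Krichever and Mumford (\cite{Mum}, \cite[\S6]{SW}); for families it is
treated in \cite{MP,Po} and, in much greater generality, in \cite{BL}.
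We prove what we use of all these results. Our contribution is to apply
the inclusion $B\subseteq A$ before $\tau$ is known to solve the KP
hierarchy. We have not found the resulting redundancy of
\eqref{eq:quad} in the literature.

Notation is fixed in \S2. In \S3 we express $A$ and $B$ in terms of
alternating series, and in \S4 we compare them. The main result,
Theorem \ref{thm:main}, is proved in \S5, together with its
scheme-theoretic and differential forms.

\section{The infinite Grassmannian and the formal group}

Throughout, $k$ is a commutative ring, $V=k((z))$ and $n$ is an
integer. ``Locally'' means locally on $\Spec k$, and can be ignored when
$k$ is a field. The coefficient of $z^e$ in $f\in V$ is written $f[e]$,
and $\Res f=f[-1]$.

\subsection{Frames}

\begin{defn}
A \emph{frame} of index $n$ is a sequence $u_1,u_2,\dots$ in $V$,
together with distinct integers $e_1,e_2,\dots$, such that
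\[
u_i[e_j]=\delta_{ij}\quad\text{for all }i,j,\qquad
e_i=n-i\quad\text{for }i\gg0 .
\]
\end{defn}

The spans of the frames with given exponents $e_i$ are the complements
of $\{f\in V: f[e_i]=0\text{ for all }i\}$. They form one of the
standard affine charts from which the Grassmannian $\Gr^n(V)$ is glued.
So a point of $\Gr^n(V)$ is, locally, the span $U$ of a frame. Each
$f\in U$ equals $\sum_i f[e_i]u_i$. If $N$ is so large that $e_i=n-i$
for all $i>N$, then
\begin{equation}\label{eq:frame}
u_i\in z^{n-N}k[[z]]\quad(i\le N),\qquad
u_i\in z^{n-i}+z^{n-N}k[[z]]\quad(i>N).
\end{equation}

\subsection{The group $\Gamma_-$}

For a $k$-algebra $R$, let $\Gamma_-(R)$ be the multiplicative group of
polynomials $\gamma=1+a_1z^{-1}+a_2z^{-2}+\cdots$ with nilpotent
$a_i\in R$. The functions on $\Gamma_-$ form the ring $k\{\{a\}\}$ of
possibly infinite linear combinations of monomials in the $a_i$. We
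write $M\{\{a\}\}$ when the coefficients lie in a $k$-module $M$.

For $x=(x_1,\dots,x_N)$ put $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and
\[
\gamma_x=\prod_{i=1}^N\Bigl(1-\frac{x_i}{z}\Bigr)^{-1},\qquad
d_N(x)=\det\bigl(x_j^{\,n-i}\bigr)=(x_1\cdots x_N)^{n-N}\Delta(x).
\]
Here $\gamma_x$ is a point of $\Gamma_-$ modulo each power of the ideal
$(x)\subset k[[x]]$. For every $F\in M\{\{a\}\}$ one has
\begin{equation}\label{eq:test}
F=0\iff d_N(x)\,F(\gamma_x)=0\ \text{ for all large }N .
\end{equation}
Indeed, $a_i(\gamma_x)$ is the complete symmetric polynomial of degree
$i$. For $N\ge r$, the products of these polynomials having degree $r$
are a basis of the symmetric polynomials of degree $r$
(\cite[I.2]{Mc}), which form a direct summand of $\mathbb Z[x]$.
Moreover, multiplication by $x_i-x_j$ is injective on $M[[x]]$.

\section{$\tau$-functions and Baker--Akhiezer functions}

\subsection{The $\tau$-function of a point}

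Let $U$ be the span of a frame, and let $\pi$ be the projection of $V$
onto $V_-=z^{n-1}k[z^{-1}]$ along $z^nk[[z]]$. The $\tau$-function of
$U$ (\cite[\S3]{SW}, \cite[\S4]{MP}) is the determinant of
$\pi\colon\gamma U\to V_-$, trivialized by the action of $\gamma$ on
source and target. That is, after extending scalars to $R$,
\[
\tau_U(\gamma)=\det\bigl(\gamma^{-1}\pi\gamma\colon U\to V_-\bigr),
\qquad\gamma\in\Gamma_-(R).
\]
This determinant is finite. To see it, write
$\gamma^{-1}\pi(\gamma u_i)=\sum_{l\ge1}m_{il}z^{n-l}$, so that
\begin{equation}\label{eq:div}
u_i-\sum_{l\ge1} m_{il}z^{n-l}\in\gamma^{-1}z^nR[[z]] .
\end{equation}
If $N$ is large and $\gamma^{-1}$ has degree at most $N$ in $z^{-1}$,
it follows that $m_{il}=u_i[n-l]=\delta_{il}$ for $l>N$. Thus
$\tau_U(\gamma)=\det(m_{il})_{i,l\le N}$. A change of frame multiplies
$\tau_U\in k\{\{a\}\}$ by a unit of $k$.

\begin{lem}\label{lem:det}
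For large $N$ one has
$d_N(x)\,\tau_U(\gamma_x)=\det\bigl(u_i(x_j)\bigr)_{i,j\le N}$.
\end{lem}

\begin{proof}
For $\gamma=\gamma_x$ and $i\le N$, relation \eqref{eq:div} reads
\[
u_i(z)=\sum_{l\le N}m_{il}z^{n-l}+z^{n-N}h_i\prod_{j}(z-x_j),
\qquad h_i\in k[[x,z]].
\]
Put $z=x_j$ and take determinants.
\end{proof}

\subsection{The two spaces attached to a series}

Now let $\tau\in k\{\{a\}\}$ be arbitrary. For a single variable $w$
set
\begin{equation}\label{eq:BA}
\begin{aligned}
\Psi(w,\gamma)&=w^{n-1}\,\gamma(w)^{-1}\,\tau(\gamma\gamma_w),\\
\Psi^*(w,\gamma)&=w^{-n-1}\,\gamma(w)\,\tau(\gamma\gamma_w^{-1}).
\end{aligned}
\end{equation}
The coefficient of each monomial in the $a_i$ is a Laurent series in
$w$. Renaming $w$ as $z$, we regard $\Psi$ and $\Psi^*$ as elements of
$V\{\{a\}\}$. Over a field, the Baker--Akhiezer functions of \cite{MP}
are $\psi=z^{1-n}\Psi/\tau$ and $\psi^*=z^{1+n}\Psi^*/\tau$ (see also
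Remark \ref{rem:adj}).

\begin{defn}
Let $A\subseteq V$ be the $k$-span of the coefficients of $\Psi$, and
let $B=\{f\in V:\Res f\Psi^*=0\}$.
\end{defn}

Since $\gamma,\gamma',\gamma''$ are independent variables, the
equations of the Introduction mean the following:
\begin{equation}\label{eq:dict}
\eqref{eq:lin}\Leftrightarrow 1\in B,\qquad
\eqref{eq:quad}\Leftrightarrow A\subseteq B,\qquad
\eqref{eq:cub}\Leftrightarrow A\cdot A\subseteq B .
\end{equation}

We shall describe both spaces by means of the series
\[
\omega_N(x_1,\dots,x_N)=d_N(x)\,\tau(\gamma_x).
\]
As $\tau(\gamma_x)$ is symmetric, $\omega_N$ is the antisymmetrization
of $\tau(\gamma_x)\prod x_i^{n-i}$. Hence it is \emph{alternating}: it
is antisymmetric, and contains no monomial with two equal exponents.
All its exponents are at least $n-N$. Setting $x_{N+1}=0$ in $\Delta$
and in $\gamma_x$ shows that
\begin{equation}\label{eq:stable}
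\text{the coefficient of }x_{N+1}^{\,n-N-1}\text{ in }\omega_{N+1}
\text{ is }\omega_N .
\end{equation}

\begin{lem}\label{lem:AB}\hfill
\begin{enumerate}
\item A submodule $W\subseteq V$ contains $A$ if and only if, for all
large $N$, it contains the coefficients of
$\omega_{N+1}(z,x_1,\dots,x_N)$ with respect to $x_1,\dots,x_N$.
\item A series $f\in V$ lies in $B$ if and only if, for all large $N$,
\begin{equation}\label{eq:wedge}
\sum_{i=0}^N(-1)^if(x_i)\,
\omega_N(x_0,\dots,\widehat{x_i},\dots,x_N)=0 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) From $\Delta(z,x)=z^N\gamma_x^{-1}\Delta(x)$ we get
\[
x_1\cdots x_N\,\omega_{N+1}(z,x)=d_N(x)\,\Psi(z,\gamma_x).
\]
Apply \eqref{eq:test} to the image of $\Psi$ in $(V/W)\{\{a\}\}$.

(2) Let $x=(x_0,\dots,x_N)$, and let $x^{(i)}$ be $x$ with $x_i$
omitted. For large $N$, the series
$F(w)=w^{N-n}f(w)\,\tau(\gamma_x\gamma_w^{-1})$ lies in $k[[x,w]]$. By
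partial fractions,
\[
\Delta(x)\,f(z)\,\Psi^*(z,\gamma_x)
=\frac{\Delta(x)\,F(z)}{\prod_i(z-x_i)}
=\sum_{i=0}^N(-1)^i\Delta(x^{(i)})\,\frac{F(z)}{z-x_i},
\]
each fraction being expanded in powers of the $x_i/z$. The residue of
$F(z)/(z-x_i)$ is $F(x_i)=x_i^{N-n}f(x_i)\,\tau(\gamma_{x^{(i)}})$. Take
residues and multiply by $(x_0\cdots x_N)^{n-N}$. This shows that the
left side of \eqref{eq:wedge} equals
\[
x_0\cdots x_N\;d_{N+1}(x)\,\Res f(z)\Psi^*(z,\gamma_x),
\]
and \eqref{eq:test} applies again.
\end{proof}

\section{The basic inclusion and the Bilinear Identity}

Call $\tau$ \emph{primitive} if some coefficient of some $\omega_N$ is a
unit. By \eqref{eq:test}, over a field this just means $\tau\neq0$.
Consequently, over any ring, a series whose coefficients generate the
unit ideal is locally primitive. By Lemma \ref{lem:det}, every $\tau_U$
is primitive.

\begin{thm}\label{thm:incl}
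Let $\tau$ be a primitive series.
\begin{enumerate}
\item There is a frame of index $n$ whose span $U$ satisfies
$B\subseteq U\subseteq A$.
\item If $A=U$, then $\tau$ equals $\tau_U$ up to a unit.
\item If $\tau=\tau_W$, where $W$ is the span of a frame of index $n$,
then $A=B=W$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Rescale $\tau$ so that some monomial
$x_1^{e_1}\cdots x_{r}^{e_{r}}$ has coefficient $1$ in some
$\omega_{r}$, and put $e_i=n-i$ for $i>r$. By \eqref{eq:stable}, the
monomial $x_1^{e_1}\cdots x_N^{e_N}$ has coefficient $1$ in $\omega_N$
for every $N\ge r$. In particular the $e_i$ are distinct. Define
\[
u_i(z)=\text{coefficient of }\prod_{j\ne i}x_j^{e_j}\ \text{ in }\
\omega_N(x_1,\dots,x_{i-1},z,x_{i+1},\dots,x_N).
\]
By \eqref{eq:stable}, this does not depend on $N\ge\max(i,r)$. Since
$\omega_N$ is alternating, $u_i[e_j]=\delta_{ij}$. So the $u_i$ form a
frame, and their span $U$ lies in $A$ by Lemma \ref{lem:AB}(1). If
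$f\in B$, the coefficient of $x_1^{e_1}\cdots x_N^{e_N}$ in
\eqref{eq:wedge} gives
\[
f(x_0)-\sum_{i=1}^Nf[e_i]\,u_i(x_0)=0 ,
\]
and therefore $f\in U$.

(2) Let $N$ be large. The operator $f\mapsto\sum_{i\le N}f[e_i]u_i$ is
the identity on $U\cap z^{n-N}k[[z]]$. If $A=U$, then by Lemma
\ref{lem:AB}(1) it fixes $\omega_N$ when applied in any one variable.
Applying it in all of them, we obtain
\[
\omega_N=\sum_{i_1,\dots,i_N\le N}c_{i_1\dots i_N}\,
u_{i_1}(x_1)\cdots u_{i_N}(x_N),
\]
where $c_{i_1\dots i_N}$ is the coefficient of $\prod_jx_j^{e_{i_j}}$ in
$\omega_N$. This coefficient is the sign of $(i_1,\dots,i_N)$ if that is
a permutation, and zero otherwise. Hence $\omega_N=\det(u_i(x_j))$, and
$\tau=\tau_U$ by Lemma \ref{lem:det} and \eqref{eq:test}.

(3) Let $(w_i)$ be the frame of $W$, so that $\omega_N=\det(w_i(x_j))$
for large $N$. Expansion along the first column and Lemma
\ref{lem:AB}(1) give $A\subseteq W$. The left side of \eqref{eq:wedge}
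is the determinant of the values of $f,w_1,\dots,w_N$ at
$x_0,\dots,x_N$. For $f\in W$ it vanishes once $N$ is large, so
$W\subseteq B$. Finally, $B\subseteq A$ by (1).
\end{proof}

\begin{rem}\label{rem:adj}
In view of \eqref{eq:dict}, this contains Sato's theorem: the primitive
solutions of \eqref{eq:quad} are the $\tau$-functions. Over a field it
also shows that \eqref{eq:BA} agrees with the definition
$\psi_U^*(z,\gamma)=\psi_{U^\perp}(z,\gamma^{-1})$ of \cite{MP}. Indeed,
replacing $(\tau_U(\gamma),n)$ by $(\tau_U(\gamma^{-1}),-n)$
interchanges $\Psi$ and $\Psi^*$, up to inversion of $\gamma$. The new
series therefore satisfies \eqref{eq:quad}, and its space $B$ is
$U^\perp$. So it is a $\tau$-function of $U^\perp$.
\end{rem}

\section{Characterization and equations of the moduli space}

From now on $g\ge0$ and $n=1-g$.

\subsection{The Krichever morphism}

\begin{defn}
A \emph{triple} $(C,p,\phi)$ of genus $g$ over $k$ consists of:
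\begin{enumerate}
\item a proper, flat, finitely presented $k$-scheme $C$ whose geometric
fibres are integral curves of arithmetic genus $g$;
\item a section $p$ along which $C$ is smooth;
\item an isomorphism of augmented $k$-algebras
$\phi\colon\widehat\OO_{C,p}\to k[[z]]$.
\end{enumerate}
We denote by $\M^g_\infty$ the functor of isomorphism classes of
triples, and put $K(C,p,\phi)=\phi\bigl(H^0(C-p,\OO_C)\bigr)\subset V$.
\end{defn}

In \cite{MP}, $\phi$ is given on Laurent series. Over a field this is
the same thing. Over a non-reduced base one must require, as in
\cite{Po}, that $\phi$ come from a formal parameter at $p$; otherwise an
infinitesimal displacement of $p$ would not be detected by $K$.

The next statement is the Krichever correspondence. We include a proof
for completeness.

\begin{prop}\label{prop:K}
The map $K$ is a bijection, compatible with base change, from
$\M^g_\infty(k)$ onto the set of points $U\in\Gr^{1-g}(V)$ such that
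$1\in U$ and $U\cdot U\subseteq U$.
\end{prop}

\begin{proof}
Write $U_j=U\cap z^{-j}k[[z]]$. Suppose first that $U=K(C,p,\phi)$. The
sheaf $\OO(p)$ is ample, because it is ample on the fibres. So $C-p$ is
affine, and $H^0(C-p,\OO_C)$ commutes with base change. On each fibre
$\OO(-p)$ has $h^0=0$ and $h^1=g$. By cohomology and base change, there
is an exact sequence
\[
0\to H^0(C-p,\OO_C)\to V/zk[[z]]\to H^1(C,\OO(-p))\to0
\]
whose last term is locally free of rank $g$. Locally, $g$ of the
monomials $1,z^{-1},z^{-2},\dots$ map to a basis of it. The exponents of
the remaining ones are then those of a frame of $U$ of index $1-g$.

Since $U_j=H^0(C,\OO(jp))$, we have $C=\Proj\bigoplus_{j\ge0} U_j$, and
$p$ is the zero locus of $1\in U_1$. By \eqref{eq:frame}, for large $m$
the algebra $U$ contains elements
\[
v=z^{-m}+\cdots,\qquad v'=z^{1-m}+\cdots,
\]
and $\phi$ is determined by the expansion of the parameter $v'/v$. Thus
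$U$ determines the triple up to a unique isomorphism. In particular,
surjectivity can be proved locally.

Let then $U$ be a subalgebra with a frame, and choose $v,v'$ as above.
By \eqref{eq:frame}, for large $j$ the module $U_j$ is free on
$u_1,\dots,u_{j+n}$ and contains a series $z^{-j}+\cdots$. Comparing
pole orders, we see that for large $j$ the sequence
\[
0\to U_{j-m}\xrightarrow{\ (1,\,-v)\ }U_j\oplus U_j
\xrightarrow{\ (v,\,1)\ }U_{j+m}\to0
\]
is exact. Regard $\bigoplus_jU_{jm}$ as a graded $k[X,Y]$-algebra by
sending $X,Y$ to $v,1\in U_m$. We have just shown that its Koszul
complex is exact in large degrees. So, as a module, it needs no new
generators or relations in large degrees, and
$C=\Proj\bigoplus_jU_{jm}$ is finite and finitely presented over
$\PP^1_k$.

The two standard charts of $C$ have coordinate rings $U$ and
\[
U'=\bigcup_jv^{-j}U_{jm}=U[v^{-1}]\cap k[[z]].
\]
Both are increasing unions of free modules, so $C$ is flat. Both commute
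with base change, as the $U_j$ do for large $j$. Over a field they are
subrings of the field of Laurent series, so the geometric fibres are
integral curves.

Finally, $U'$ contains $v'/v=z+\cdots$, and
$U'\cap v^{-j}k[[z]]=v^{-j}U'$. Hence $U'/v^{-j}U'=k[[z]]/(z^{jm})$ for
all $j$. The complement of $\Spec U$ is therefore the support of a
section $p$ with $\widehat\OO_{C,p}=k[[z]]$. The same holds on the
geometric fibres, so $C$ is smooth along $p$. This triple has image
$U$, and its genus is $g$ by the computation of the index above.
\end{proof}

\subsection{The residue equations}

\begin{thm}\label{thm:main}
Let $\tau\in k\{\{a\}\}$ be primitive (over a field: non-zero). The
following conditions are equivalent:
\begin{enumerate}
\item up to a unit, $\tau$ is the $\tau$-function of $K(C,p,\phi)$ for a
triple of genus $g$;
\item $\tau$ satisfies \eqref{eq:lin}, \eqref{eq:quad} and
\eqref{eq:cub};
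\item $\tau$ satisfies \eqref{eq:lin} and \eqref{eq:cub}.
\end{enumerate}
In that case $K(C,p,\phi)=A$, and the triple is unique up to
isomorphism.
\end{thm}

\begin{proof}
Assume (1). Then $A=B=K(C,p,\phi)$ by Theorem \ref{thm:incl}(3). This is
a subalgebra, so (2) follows from \eqref{eq:dict}; uniqueness follows
from Proposition \ref{prop:K}. Clearly (2) implies (3).

Assume (3), and take $U$ as in Theorem \ref{thm:incl}(1). By
\eqref{eq:dict} we have $1\in B\subseteq A$, and hence
\[
A\subseteq A\cdot A\subseteq B\subseteq U\subseteq A .
\]
Thus $U=A$ is a subalgebra. It comes from a triple by Proposition
\ref{prop:K}, and $\tau$ is its $\tau$-function by Theorem
\ref{thm:incl}(2).
\end{proof}

Let $\PP^\infty$ be the projective space whose homogeneous coordinates
are the coefficients of $\tau$.

\begin{cor}\label{cor:scheme}
The functor $\M^g_\infty$ is represented by the closed subscheme of
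$\PP^\infty$ defined by \eqref{eq:lin} and \eqref{eq:cub}. It is also
represented by the closed subscheme of $\Gr^{1-g}(V)$ defined by the
same equations for $\tau=\tau_U$. In particular, over any field, a
rational point $U\in\Gr^{1-g}(V)$ lies in $\M^g_\infty$ if and only if
\begin{gather*}
\Res_{z=0}\,\psi_U^*(z,\gamma)\,\frac{dz}{z^{2-g}}=0,\\
\Res_{z=0}\,\psi_U(z,\gamma)\,\psi_U(z,\gamma')\,\psi_U^*(z,\gamma'')\,
\frac{dz}{z^{2+g}}=0 .
\end{gather*}
\end{cor}

\begin{proof}
Give $a_i$ weight $i$. In $\Psi$ or $\Psi^*$, the coefficient of a
monomial in the $a_i$ is a Laurent series with pole order bounded
independently of $\tau$. Each of its terms is linear in the finitely
many coefficients of $\tau$ of one weight. So the coefficients of
\eqref{eq:lin} and \eqref{eq:cub} are linear and cubic forms on
$\PP^\infty$.

A point of $\PP^\infty$ with values in a $k$-algebra is locally a
primitive series up to a unit. Theorem \ref{thm:main}, applied over all
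$k$-algebras, now gives the first assertion. It also gives the second,
because $A=U$ when $\tau=\tau_U$. For the last one, divide the
equations by $\tau_U(\gamma)$ and by
$\tau_U(\gamma)\tau_U(\gamma')\tau_U(\gamma'')$ respectively.
\end{proof}

\subsection{The differential equations}

Suppose that $\mathbb Q\subseteq k$, and use the coordinates $t_i$ on
$\Gamma_-$ given by $\gamma=\exp(\sum_it_iz^{-i})=\sum_jp_j(t)z^{-j}$.
Put $\dd=(\partial_{t_1},\frac12\partial_{t_2},\frac13\partial_{t_3},
\dots)$. Let $\chi_\lambda(t)$ be the Schur polynomial of a Young
diagram $\lambda$. Let $D_{\lambda,\alpha}$ be the sum of the $\chi_\mu$
for which $\lambda-\mu$ is a horizontal $\alpha$-strip. For
$r\in\mathbb Z$ define the finite sums
\[
E^{\pm}_{\lambda,r}(\tau)=
\sum_{\substack{\alpha,\beta\ge0\\ \beta-\alpha=r}}
p_\beta(\pm\dd)\,D_{\lambda,\alpha}(\mp\dd)\,\tau\big|_{t=0}.
\]

\begin{cor}\label{cor:pde}
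For any $\tau\in k\{\{t\}\}$, the identities \eqref{eq:lin},
\eqref{eq:quad} and \eqref{eq:cub} are respectively equivalent to the
following systems, where $\lambda,\mu,\nu$ run over all Young diagrams:
\begin{gather}
E^-_{\lambda,1-g}(\tau)=0,\label{eq:pde1}\\
\sum_{r+s=1}E^+_{\lambda,r}(\tau)\,E^-_{\mu,s}(\tau)=0,\label{eq:pde2}\\
\sum_{q+r+s=1+g}E^+_{\lambda,q}(\tau)\,E^+_{\mu,r}(\tau)\,
E^-_{\nu,s}(\tau)=0.\label{eq:pde3}
\end{gather}
Hence, over a field of characteristic zero, a non-zero series is the
$\tau$-function of a rational point of $\M^g_\infty$ if and only if it
satisfies these three systems. The system \eqref{eq:pde2} may be
omitted.
\end{cor}

These are the systems of Corollary 6.10(3), Theorem 5.4 and Theorem 6.9
of \cite{MP}, in that order.

\begin{proof}
Multiplication by $\gamma_w^{\pm1}$ adds $\pm w^i/i$ to $t_i$. By
Taylor's formula, $z^{g}\Psi$ and $z^{2-g}\Psi^*$ are therefore equal to
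\[
\sum_{\alpha,\beta\ge0}z^{\beta-\alpha}\,p_\alpha(\mp t)\,
p_\beta(\pm\dd)\tau(t),
\]
with the upper and the lower signs respectively.

The functionals $F\mapsto\chi_\lambda(\dd)F|_{t=0}$ are dual to the
basis $\{\chi_\lambda\}$ (\cite[I.4--5]{Mc}). Pieri's rule
\cite[I.(5.16)]{Mc} states that $p_\alpha\chi_\mu$ is the sum of the
$\chi_\lambda$ for which $\lambda-\mu$ is a horizontal $\alpha$-strip.
Together they give
$\chi_\lambda(\dd)(p_\alpha F)|_{t=0}=D_{\lambda,\alpha}(\dd)F|_{t=0}$.
Using this identity in the variables $-t$ and $t$, we find
\[
\Psi=\sum_{\lambda,r}E^+_{\lambda,r}(\tau)\,z^{r-g}\chi_\lambda(-t),
\qquad
\Psi^*=\sum_{\lambda,r}E^-_{\lambda,r}(\tau)\,z^{r+g-2}\chi_\lambda(t).
\]
Substitute these expansions in the three residues and compare the
coefficients of the products of Schur polynomials. The last assertions
then follow from Theorem \ref{thm:main}.
\end{proof}

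\begin{rem}
For a point $U$ of the Grassmannian over a field, \eqref{eq:cub} alone
says that $U\cdot U\subseteq U$. Such a $U$ has no non-zero element of
positive order, because $U\cap k[[z]]$ is finite dimensional. If it
contains a series $u=1+c_1z+\cdots$, then $u^2-u=0$, and so $u=1$. Thus,
on rational points of the Grassmannian, \eqref{eq:lin} may be replaced
by the condition that $0$ be the order of an element of $U$. This gives
the variant with Weierstrass gaps in \cite[Theorem 6.6 and Corollary
6.8(1)]{MP}, provided the gap condition is imposed on the orders of the
elements of $U$. Membership in the corresponding open chart is not
enough: $(1-z^{-1})k[z^{-1}]$ is closed under products and has a frame
with exponents $0,-2,-3,\dots$, but it does not contain $1$.
\end{rem}

\end{document}
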